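\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PD}{\mathcal{PD}}
\newcommand{\tr}{\mathit{tr}}
\newcommand{\call}{\mathit{call}}
\newcommand{\ret}{\mathit{ret}}
\newcommand{\nxt}{\mathit{nxt}}
\newcommand{\Bad}{\mathit{Bad}}
\newcommand{\Fmt}{\mathit{Fmt}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\EXP}{\mathsf{EXPTIME}}
\newcommand{\EXPS}{\mathsf{EXPSPACE}}
\newcommand{\PT}{\mathsf{PTIME}}

\title{Asynchronous Hyperproperties for Recursive Programs:\\ Decidability Frontier and Exact Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

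\begin{document}
\maketitle

\begin{abstract}
Gutsfeld, M\"uller-Olm and Ohrem proved that pushdown model checking for the hyperlogic mumbling $H_\mu$ is decidable when the compared traces are well-aligned. We determine how far this hypothesis can be weakened, among all conditions on the differences between stack heights. Model checking stays decidable for every regular condition that keeps these differences bounded. It is undecidable for every condition that does not. In the decidable case, the problem for $k$ quantifier alternations is $(k+1)\EXP$-complete, and $k\EXP$-complete for fixed formulae. This closes both gaps left open for well-aligned traces. We also obtain the exact complexity when the bound is part of the input.
\end{abstract}

\section{Introduction}

Information-flow policies such as observational determinism compare several executions of a program. They are \emph{hyperproperties} \cite{CS10}, and logics like HyperLTL \cite{CFKMRS14} express them by quantifying over traces. Two features of software make their verification difficult. Executions reach their observable events at different speeds, and each execution has its own unbounded call stack. Because of the second feature, HyperLTL model checking is undecidable for pushdown systems \cite{PT18}.

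Gutsfeld, M\"uller-Olm and Ohrem \cite{GMO24} address both features. The next operator of their logic, mumbling $H_\mu$, moves every trace to its next observation point. On pushdown systems it may do so only if the step is \emph{well-aligned}: all traces start at the same stack height, descend to the same lowest height, and end at the same height. With one jump criterion per trace and $k$ quantifier alternations, they show that model checking is in $(k+1)\EXP$, and in $k\EXP$ for fixed formulae. For $k\ge1$, their lower bounds are $k\EXPS$ and $(k-1)\EXPS$. Bajwa, Zhang, Chadha and Viswanathan \cite{BZCV23} obtain matching bounds on the combined complexity of a synchronous logic in which all traces perform the same kind of stack operation at every transition.

Both approaches need the stack heights to agree exactly. Yet one extra call to a helper procedure around an output already destroys well-alignedness. It is therefore natural to ask which weaker conditions still permit model checking, and at what cost.

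We answer this question for \emph{alignment disciplines}. A discipline is any rule that admits all well-aligned steps and judges the other steps by how the stack movements of two traces differ. It may depend on the whole history, and it need not be computable. It is \emph{bounded} if for some $d$ it keeps both the heights at observation points and the lowest heights between them within distance $d$. The most liberal discipline with bound $d$ is called $A_d$. Thus $A_0$ is well-alignedness. Our results are the following.

\begin{itemize}
\item Every unbounded discipline has an undecidable model checking problem, for a fixed formula with two quantifiers (Section~\ref{sec:unbounded}).
\item Every bounded regular discipline has a decidable model checking problem, for all quantifier prefixes (Section~\ref{sec:upper}). So the disciplines $A_d$ are decidable, and every decidable discipline is contained in one of them.
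\item The algorithm is optimal for every $k\ge0$ (Section~\ref{sec:lower}). The problem is complete for the classes below. The first row includes the problem of \cite{GMO24}.
\end{itemize}

\begin{center}
\begin{tabular}{lcc}
\toprule
Discipline & Formula in the input & Fixed formula\\
\midrule
fixed, bounded and regular & $(k+1)\EXP$ & $k\EXP$\\
$A_d$, with $d$ given in unary & $(k+1)\EXP$ & $(k+1)\EXP$\\
$A_d$, with $d$ given in binary & $(k+2)\EXP$ & $(k+2)\EXP$\\
\bottomrule
\end{tabular}
\end{center}

\section{Preliminaries}

This section collects the models and the known results that we use.

\paragraph{Pushdown systems.}
A \emph{pushdown system} (PDS) $\PD$ has finitely many control states, some of them initial, each labelled by a set of atomic propositions. A transition is internal, pushes one symbol (a call), or pops one specified symbol (a return). Paths are infinite, start with the empty stack, and never pop from the empty stack. The \emph{trace} of a path is the sequence $P_0m_0P_1m_1\dots$ of its labels $P_i$ and transition types $m_i\in\{\mathit{int},\call,\ret\}$. The \emph{height} of a position is the number of calls minus the number of returns before it. A \emph{fair} PDS $(\PD,F)$ has only the traces of paths that visit the state set $F$ infinitely often.

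\paragraph{Trace formulae.}
A \emph{trace formula} $\delta$ is a closed formula of the linear-time $\mu$-calculus with global, abstract and caller next operators \cite{Boz07,GMO24}. It holds or fails at each position of a trace. We need only the following fact.

\begin{proposition}[{\cite[Section 4.1]{GMO24}}]\label{prop:label}
Let $(\PD,F)$ be a fair PDS and $B$ a finite set of trace formulae of total size $b$. In time $|\PD|^{O(1)}2^{\poly(b)}$ one can compute a fair PDS whose traces are those of $(\PD,F)$, with every position additionally labelled by the formulae of $B$ that hold there.
\end{proposition}

\paragraph{Automata.}
A \emph{visibly pushdown automaton} (VPA) pushes on call letters, pops on return letters, and leaves its stack alone on the other letters. Unless stated otherwise, it is nondeterministic and reads infinite words with B\"uchi acceptance. Its size includes its alphabets.

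\begin{proposition}[\cite{AM04}]\label{prop:vpa}
VPA are closed under intersection, by a product construction, and under letter-to-letter projections that preserve the types of letters. A VPA of size $m$ can be complemented in time $2^{\poly(m)}$. Emptiness is in $\PT$.
\end{proposition}

\begin{proposition}[\cite{BEM97}]\label{prop:live}
The configurations of a VPA from which some accepting run starts are recognised by a finite automaton that is computable in polynomial time.
\end{proposition}

We interpret the linear-time $\mu$-calculus on finite and infinite words, with $\bigcirc\psi$ false at the last position of a finite word. A set of such words is \emph{regular} if its finite part is regular and its infinite part is $\omega$-regular.

\begin{proposition}[\cite{BKP86,Var88}]\label{prop:mu}
The linear-time $\mu$-calculus defines exactly the regular sets. A formula $\psi$ can be translated in time $2^{\poly(|\psi|)}$ into a B\"uchi automaton for its models, where finite words are padded with $\top^\omega$.
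\end{proposition}

\paragraph{Machines.}
Let $\exp_0(n)=n$ and $\exp_{k+1}(n)=2^{\exp_k(n)}$. The class $k\EXP$ is deterministic time $\exp_k(\poly(n))$, so $0\EXP=\PT$. For $k\ge1$ it equals alternating space $\exp_{k-1}(\poly(n))$ \cite{CKS81}. Reductions take polynomial time, or logarithmic space in the case of $\PT$.

A \emph{configuration} of a Turing machine is a word of \emph{cells}, exactly one of which carries the state. The initial configurations for an input $x$ are those of the form $q_0x\sqcup\dots\sqcup$. Each cell of a successor configuration is given by a function $\nxt$ of the three cells around the same position, where separators count as blanks. If the head would leave the word, the result is not a configuration. We also use that halting is undecidable for deterministic two-counter machines started with both counters zero \cite{Min67}.

\section{Mumbling $H_\mu$ with Alignment Disciplines}

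We first define disciplines, then the semantics they induce, and then give examples.

\subsection{Alignment Disciplines}

Let $\tr$ be a trace and $\delta$ a trace formula. Position $0$ is the \emph{observation point} number $0$. The next observation point is the next later position satisfying $\delta$ if there is one, and the immediately following position otherwise. \emph{Step} $j$ is the part of $\tr$ from point $j$ to point $j+1$, both included. Let $h_j$ be the height of point $j$, and let $\ell_j$, the \emph{low} of step $j$, be the least height in that step. The \emph{profile} of the step is
\[(r_j,c_j)=(h_j-\ell_j,\ h_{j+1}-\ell_j).\]
It counts the unmatched returns and calls of the step, and is the $\ret$-$\call$ profile of \cite{GMO24}.

For two traces, the \emph{drift} of step $j$ is $g_j=(u_j,v_j)=(r_j-r_j',\,c_j-c_j')\in\mathbb Z^2$. The step is well-aligned iff its drift is the \emph{neutral} letter $\mathbf 0=(0,0)$. A word $g_0g_1\dots$ of drifts determines its \emph{skews}
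\[e_0=0,\qquad f_j=e_j-u_j,\qquad e_{j+1}=f_j+v_j .\]
Thus $e_j=h_j-h_j'$ and $f_j=\ell_j-\ell_j'$.

\begin{definition}
A \emph{discipline} is a nonempty set $A\subseteq(\mathbb Z^2)^*$ that is closed under taking prefixes, under negating all letters of a word, and under inserting $\mathbf 0$ anywhere in a word. The discipline $A_d$ consists of the words all of whose skews lie in $[-d,d]$. A discipline is \emph{bounded} if it is contained in some $A_d$.
\end{definition}

Closure under negation says that the order of the two traces is irrelevant. Closure under insertion says that well-aligned steps are always allowed. A bounded discipline uses only finitely many letters, and we call it \emph{regular} if it is a regular language. Each $A_d$ is regular, with an automaton that stores the current skew.

\subsection{Syntax and Semantics}

As in the decidability results of \cite{GMO24}, we assume \emph{unique mumbling}: a formula assigns one trace formula $\Delta(\pi)$ to each trace variable $\pi$, which defines the observation points of that trace. Without this assumption, even finite state model checking is undecidable \cite{BPS21,GMO24}. Formulae have the form $\varphi=Q_1\pi_1\dots Q_n\pi_n.\,\psi$ with $Q_i\in\{\exists,\forall\}$ and a closed \emph{matrix}
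\[\psi::=[\delta]_\pi\mid X\mid\psi\lor\psi\mid\lnot\psi\mid\bigcirc\psi\mid\mu X.\psi\]
in which fixpoint variables occur positively. We use the derived operators $\mathcal F$, $\mathcal G$ and $\mathcal U$. A \emph{block} of quantifiers is a maximal sequence of equal ones, and the \emph{alternation depth} is the number of blocks minus one.

\begin{definition}
Let $A$ be a discipline and assign a trace to each variable. Step $j$ is \emph{admitted} if, for every pair of variables, the drift word of steps $0,\dots,j$ belongs to $A$. The \emph{view} is the word whose letter $j$ lists the tests $[\delta]_\pi$ that hold at point $j$ of the respective traces. It is infinite if all steps are admitted. Otherwise it ends with letter $j$, where step $j$ is the first that is not admitted. The assignment satisfies $\psi$ if $\psi$ holds at the first position of the view. We write $(\PD,F)\models_A\varphi$ if $\varphi$ is true when its quantifiers range over the traces of $(\PD,F)$.
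\end{definition}

For $A=A_0=\mathbf 0^*$ this is the well-aligned semantics of \cite{GMO24}. Indeed, the positions of the view are the tuples of trace positions that their operator $\bigcirc^\Delta_w$ reaches from $(0,\dots,0)$, and no other tuple affects the truth of $\psi$. For $A=(\mathbb Z^2)^*$ it is their unrestricted semantics.

\emph{Model checking under $A$} is the problem of deciding whether $(\PD,F)\models_A\varphi$. We call it complete for a class \emph{for fixed formulae} if it lies in the class for each fixed formula and is hard for some fixed formula.

\subsection{Examples}

With low inputs $I$ and low outputs $O$, a violation of observational determinism is described by
\[\exists\pi\,\exists\pi'.\ \bigwedge_{a\in I}([a]_\pi\leftrightarrow[a]_{\pi'})\ \land\ \mathcal F\bigvee_{a\in O}\lnot([a]_\pi\leftrightarrow[a]_{\pi'}).\]
Consider a program that, depending on a secret, either prints $0$ or calls a procedure that prints $1$. The first steps of the two executions have profiles $(0,0)$ and $(0,1)$. Under $A_0$ the view ends before the outputs and the leak is missed. Under $A_1$ it is found. In general, every violation is found under some $A_d$, because it is witnessed by finitely many steps.

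Other weakenings of well-alignedness look just as mild but are unbounded. One may allow the profiles of each step to differ by one. One may require equal heights at all observation points and ignore the lows. One may even require equal heights throughout, and equal lows in all steps but one. The next section shows that all three lead to undecidability.

\section{Unbounded Disciplines}\label{sec:unbounded}

A discipline can be unbounded in three ways, and each needs its own reduction.

\begin{lemma}\label{lem:cases}
Every unbounded discipline $A$ satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] Words of $A$ end with arbitrarily large values $|e_j|$.
\item[(b)] Some $d_0$ bounds all $|e_j|$ in $A$, and for every $N$ some word of $A$ has at least $N$ steps with $|f_j|>N$.
\item[(c)] Some $d_0$ bounds all $|e_j|$ in $A$, and there is $D\ge d_0$ with the following property. For every $N$, $A$ contains a word $\alpha g$ with $\alpha\in A_D$ whose last step $g$ has $|f_j|>N$.
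\end{enumerate}
\end{lemma}

\begin{proof}
Suppose all three fail. As (a) fails, the bound $d_0$ exists. As (b) fails, there is $N\ge d_0$ such that every word of $A$ has fewer than $N$ steps with $|f_j|>N$. As (c) fails, every $D\ge d_0$ has a $D^+\ge D$ such that $\alpha g\in A$ and $\alpha\in A_D$ imply $\alpha g\in A_{D^+}$. Put $D_0=N$ and $D_{i+1}=D_i^+$. By induction on length, a word of $A$ that has $i$ steps with $|f_j|>N$ lies in $A_{D_i}$. Hence $A\subseteq A_{D_N}$.
\end{proof}

We use the following conventions in all reductions. A system is a disjoint union of components, and each label shows the component, which we call the \emph{sort} of the trace. At an observation point, the label also \emph{announces} a letter of a fixed finite alphabet. An announcement that describes the coming step is guessed in the control state and verified during the step. Wrong guesses get stuck and yield no trace. By Proposition~\ref{prop:mu}, we may specify a matrix by a regular condition on views.

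In this section $\Delta(\pi)$ is an atomic proposition that marks the observation points, and the fairness set forces each trace to end in an observed idle loop. The stack symbol $\square$ is a filler. The skews are those of the pair $(\pi,\pi')$.

\subsection{Unbounded Heights}

\begin{lemma}\label{lem:a}
In case (a), model checking under $A$ is undecidable for a fixed formula with prefix $\exists\exists$.
\end{lemma}

\begin{proof}
Fix a deterministic Turing machine with an undecidable halting problem and a non-halting initial state. For an input $x$, the traces of the system have three phases, which are visible in the announcements.
\begin{enumerate}
\item Push a word $z=\#C_0\#C_1\cdots\#C_t\#$, announcing one letter per step. The control ensures that the $C_i$ are configurations, $C_0$ is initial for $x$, and $C_t$ is halting.
\item For finitely many steps, push and pop $\square$ arbitrarily.
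\item Pop the whole stack, announcing one symbol per step.
\end{enumerate}
The formula $\exists\pi\exists\pi'.\psi$ requires that the traces agree in phase 1, that they enter phase 3 together, and that the view contains all of phase 3 of $\pi$. It further requires that $\pi'$ pops the final $\#$ of $z$ just when $\pi$ pops the $\#$ in front of $C_t$. From then until the end of phase 3 of $\pi$, whenever $\pi$ pops $\#$ so does $\pi'$, and whenever $\pi$ pops a cell $z_i$, the trace $\pi'$ pops the cell $\nxt(z_{i-1}z_iz_{i+1})$. This is a regular condition that does not depend on $x$.

Suppose the formula holds, and let $W=|C_t|+1$. Then $\pi'$ pops $z_{i+W}$ when $\pi$ pops $z_i$. So all $C_i$ have length $W-1$, and each is the successor of the one before. The machine halts on $x$.

Conversely, suppose it halts. By (a) and closure under negation, some $\alpha\in A$ ends with skew $-W$, where $W-1$ is at least the space used. Let $z$ be the computation, padded to width $W-1$. In phase 2, both traces first push the same large number of fillers. They then realise each letter $(u,v)$ of $\alpha$ by the profiles $(\max(u,0),\max(v,0))$ and $(\max(-u,0),\max(-v,0))$. Now $\pi'$ has $W$ more fillers than $\pi$. Until the end of phase 3 of $\pi$, the drift word lies in $\mathbf 0^*\alpha\mathbf 0^*\subseteq A$. So the formula holds.
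\end{proof}

\subsection{Many Deep Steps}

A counter with value $x$ is stored as $ZI^x$, with fillers on top. To \emph{execute} an operation on it, a trace pops these fillers and then the next symbol $X\in\{Z,I\}$. It pushes back $XI$ for an increment, nothing for a decrement (which requires $X=I$), and $X$ for a successful zero test (which requires $X=Z$). It then pushes any number of fillers. All this happens within one step. If $t$ is the height of the topmost symbol of the counter, the low of the step is $t-1$.

\begin{lemma}\label{lem:b}
In case (b), model checking under $A$ is undecidable for a fixed formula with prefix $\exists\exists$.
\end{lemma}

\begin{proof}
Given a two-counter machine, we build two components. In its first step, component $i\in\{1,2\}$ pushes a word in $\square^*Z\square^*$. Afterwards it stores counter $i$. Before each further step it announces a counter operation, \emph{skip}, or \emph{halt}. It executes the operations on its own counter. In the other steps it may only pop and push fillers above its counter. Component 1 also has the program in its control and announces the operations of a path through it, interspersed with \emph{skip}.

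The formula says that $\pi$ and $\pi'$ have sorts 1 and 2 and make the same announcements up to a \emph{halt} in the view. If it holds, both counters are simulated faithfully, so the machine halts.

Conversely, let the machine halt after $T$ operations. Put $B=T+d_0+2$ and $N=B+T$. By (b) for $2N$ and closure under negation, some $\alpha\in A$ has at least $N$ steps with $f_j<-N$. Call them \emph{deep}. Let $H$ be very large. In the first step both traces push $H$ symbols, with $Z$ at height $1$ on $\pi$ and at height $B$ on $\pi'$. The tops of the counters then always satisfy
\[1\le t_1\le T+1,\qquad B\le t_2\le N.\]
We keep $\pi$ at height $H$ at all later observation points. To realise a letter with skews $f_j,e_{j+1}$, we choose the low $\ell$ of $\pi$, give $\pi'$ the low $\ell-f_j$, and let $\pi'$ end at height $H-e_{j+1}$. We work through $\alpha$ as follows.
\begin{itemize}
\item For an operation on counter 1, realise the letters before the next deep one as \emph{skip} steps, with both lows at least $N$. Realise the deep letter with $\ell=t_1-1$. The low of $\pi'$ exceeds $N\ge t_2$, so $\pi'$ touches only fillers.
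\item For an operation on counter 2, insert $\mathbf 0$ and give $\pi'$ the low $t_2-1$. The low of $\pi$ is at least $B-1-d_0\ge t_1$, so $\pi$ touches only fillers.
\end{itemize}
There are enough deep letters. The drift word arises from a prefix of $\alpha$ by inserting neutral letters, so all steps before \emph{halt} are admitted.
\end{proof}

\subsection{A Single Deep Step}

In case (c), a pair of traces may have only one step with very different lows. We let a universal trace choose where to use it.

\begin{lemma}\label{lem:c}
In case (c), model checking under $A$ is undecidable for a fixed formula with prefix $\exists\forall$.
\end{lemma}

\begin{proof}
Put $K=2d_0+1$ and $M=2K+1$. Given a machine with counters $x$ and $y$, we build two components, a \emph{prover} and a \emph{checker}.

\emph{The prover} first pushes $3D$ padding symbols. It then runs a \emph{preamble} of finitely many steps. Before each of them it announces a pair $(f,e')\in[-D,D]^2$, and in the step it descends to height $D$ and returns to $3D$. Next it pushes $Z$ and simulates the machine until it halts, announcing what it does. Between operations, its stack above the padding has the form $ZI^x\square^{My}$.

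An operation on $y$ takes one step. It pushes $\square^M$, pops $\square^M$, or pops a symbol other than $\square$ and pushes it back. An operation on $x$ takes a \emph{round}, whose beginning and end are announced. The round consists of
\begin{itemize}
\item some number $p$ of steps that each push one filler;
\item a \emph{dive}, which executes the operation and announces modulo $M$ how many fillers it pushes;
\item some number $q$ of steps that each pop one filler.
\end{itemize}
The control ensures that the number $n'$ of fillers at the end of the round is divisible by $M$. The round is \emph{honest} if $n'$ equals the number $n$ of fillers at its beginning. If all rounds are honest, the simulation is faithful.

\emph{The checker} guesses the announcements of a prover, repeats them, and acts on them. In a preamble step it descends to height $D-f$ and ends at height $3D-e'$, so that the skews are as announced. In all other steps it does what the prover does. When it \emph{follows} a dive in this way, it may push any number of fillers with the announced residue. It may stop at any time.

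At the beginning of one round, the checker may declare an \emph{audit}. It then performs the $p$ pushes, leaves its stack alone during the dive, and pops $q$ arbitrary symbols. At the end of the round it \emph{objects} if $|p-q|>K$, and stops otherwise. To make this test, it stores in each symbol pushed during the audit the number of such symbols beneath it, capped at $K+1$, and counts up to $K+1$ further pops in its control.

\emph{The formula.} Say that $\pi'$ \emph{refutes} $\pi$ if $\pi'$ is a checker that repeats the announcements of $\pi$, without stopping, up to and including some point $j$ of the view, and one of the following holds:
\begin{itemize}
\item it objects at $j$; or
\item the view ends at $j$, and step $j$ is not a followed dive.
\end{itemize}
The formula is $\exists\pi\forall\pi'$: $\pi$ is a prover and $\pi'$ does not refute it. It depends only on $D$ and $d_0$.

Suppose that a prover is not refuted. Fix a round, and let $\epsilon\in\{-1,0,1\}$ be its effect on $x$. Take the checker that follows all earlier dives exactly and audits this round. Its followed dives are neutral, so the view does not end at them. It cannot end at any other step up to the audited dive either, since that would be a refutation. So the audited dive is admitted, and the skews before and after it have absolute value at most $d_0$. As the checker stays still, the profile $(r,c)$ of the prover satisfies $|c-r|\le2d_0$. The $q$ pops are neutral, and the checker can perform them because the prover stays above height $3D\ge d_0$. It does not object, so $|p-q|\le K$. Hence
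\[|n'-n|=|p-q+c-r-\epsilon|\le K+2d_0+1<M,\]
which gives $n'=n$. All rounds are honest, and the machine halts.

Conversely, let the machine halt. By (c) and closure under negation, choose $\alpha g\in A$ with $\alpha\in A_D$ whose last step has skews $e,f,e'$, where $-f$ is very large compared with the counter values. Then $g=(u,v)=(e-f,\,e'-f)$. The prover announces $\alpha$ in the preamble. It plays every round honestly, with
\[p=u-n-1,\qquad q=v-n-1-\epsilon .\]
These numbers are nonnegative, and every dive has profile $(n+p+1,\ 1+\epsilon+n+q)=(u,v)$.

Consider any checker that repeats the announcements. If it pushes a wrong number of fillers in a followed dive, the skew changes by at least $M>2d_0$. The view then ends at that dive, which is not a refutation. Otherwise, until the checker stops, the drift word is a prefix of a word in $\mathbf 0\alpha\mathbf 0^*g\mathbf 0^*\subseteq A$, so the view does not end. Finally $|p-q|=|e-e'+\epsilon|\le K$, so the checker does not object. The prover is not refuted.
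\end{proof}

Lemmas~\ref{lem:cases} to~\ref{lem:c} together give:

\begin{theorem}\label{thm:undec}
For every unbounded discipline $A$, there is a formula with prefix $\exists\exists$ or $\exists\forall$ for which model checking under $A$ is undecidable.
\end{theorem}

\section{Fair Pushdown Model Checking}\label{sec:upper}

Let $A\subseteq A_d$ be a fixed regular discipline, or $A_d$ itself, and let $\varphi=Q_1\pi_1\dots Q_n\pi_n.\psi$. By Proposition~\ref{prop:label}, we may assume that all tests and all $\Delta(\pi_i)$ are atomic propositions, and we discard the other propositions. Our algorithms are deterministic, so after negating $\varphi$ if necessary we may assume $Q_1=\exists$.

The trace bound to $\pi_1$ will drive the only stack. Every other trace is described relative to it by letters from a finite alphabet.

\subsection{Codes and Tracks}

Following \cite{GMO24}, the \emph{code} of a trace is
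\[P_0\,\ret^{r_0}\call^{c_0}\,P_1\,\ret^{r_1}\call^{c_1}\cdots,\]
where $P_j$ is the label of observation point $j$ and $(r_j,c_j)$ is the profile of step $j$. The next lemma is essentially contained in \cite{GMO24}. We prove it in Appendix~\ref{app:codes}.

\begin{lemma}\label{lem:codes}
Given a fair PDS and an atomic $\delta$, one can construct in polynomial time a VPA $\mathcal E$ that accepts exactly the codes of its traces, and a VPA $\mathcal E'$ on finite words that accepts exactly their finite prefixes.
\end{lemma}

Let $w$ be the code of a trace $\tr_1$. Let $\tr$ be another trace, with labels $P_j$ at its observation points, and let $g_0g_1\dots$ be the drifts of $(\tr_1,\tr)$. The \emph{track} of $\tr$ relative to $w$ is the following sequence $t_0t_1\dots$. As long as $g_0\dots g_j\in A_d$, we put $t_j=(P_j,g_j)$. For the first $j$ where this fails, we put $t_j=(P_j,\times)$. All later entries are blank. We write $w\otimes t$ for $w$ with $t_j$ attached to its label number $j$. The types of the letters are those in $w$.

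\begin{lemma}\label{lem:tracks}
Let $m\ge2$ bound the sizes of $\mathcal E$ and $\mathcal E'$. In time $m^{O(d+1)}$ one can construct a VPA $\mathcal B$ with the following property. For every code $w$, it accepts $w\otimes t$ iff $t$ is the track relative to $w$ of some trace of the system.
\end{lemma}

\begin{proof}
We first describe a pushdown machine that is not visibly pushdown. It guesses a word $w'$ letter by letter. It runs $\mathcal E$ on $w'$ if it guesses that $t$ contains no $\times$, and $\mathcal E'$ otherwise. It has one head on $w\otimes t$ and one on $w'$. A counter holds the height of the part of $w$ to the left of its head, minus the corresponding height for $w'$.

Iteration $j$ begins with both heads on label number $j$ and the counter equal to $e_j$.
\begin{enumerate}
\item Check that the label in $t_j$ is the one under the head on $w'$. Advance both heads.
\item Advance both heads while both see $\ret$. Then advance a head that still sees $\ret$ alone, for as long as it does. The counter is now $f_j$.
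\item Do the same for $\call$. The counter is now $e_{j+1}$.
\item Check that $t_j$ carries the drift $(e_j-f_j,\ e_{j+1}-f_j)$.
\end{enumerate}
If the counter leaves $[-d,d]$ while one head moves alone, the machine stops guessing $w'$. It then accepts iff $t_j$ carries $\times$, all later entries are blank, and it is running $\mathcal E'$ and this run accepts the part of $w'$ guessed so far. That part includes the letter under the head. If the counter never leaves $[-d,d]$, the machine accepts iff it is running $\mathcal E$ and that run is accepting.

While one head moves alone, the counter moves monotonically towards $f_j$ or $e_{j+1}$. It therefore leaves $[-d,d]$ exactly in the first step with a skew outside this interval. The part of $w'$ guessed by then forces this outcome for every code that extends it. So the machine accepts the right words.

Now we make the machine visibly pushdown. The letters under the two heads have already been consumed and are kept in the control. Let $H$ be the height of the consumed input and $H'$ the height of the simulated stack. The counter has absolute value at most $d+1$, even in the middle of a joint advance. Hence $|H-H'|\le D$ for $D=d+3$.

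Pad the simulated stack with $D$ dummy symbols at the bottom. Keep its lowest $H$ symbols on the real stack. Keep the remaining $H'+D-H\in[0,2D]$ symbols in a buffer in the control. On an input $\call$, push the bottom symbol of the buffer. On an input $\ret$, pop a symbol and put it at the bottom of the buffer. Moves of $\mathcal E$ or $\mathcal E'$ act on the top of the buffer. The buffer is never empty when a symbol must be taken from it, since $|H-H'|\le D$ also holds after that move. Once the guessing has stopped, the real stack is operated with arbitrary symbols.

Moves that consume no input now affect only the control. We eliminate them as for finite automata, with a flag for visits to accepting states. The buffer has $m^{O(d+1)}$ possible contents.
\end{proof}

\subsection{Eliminating the Quantifiers}

Let $w$ be the code of the trace bound to $\pi_1$, and let $t^2,\dots,t^n$ be the tracks of the other traces. These data determine the view. A step that is marked $\times$ on some track is not admitted, because $A\subseteq A_d$. Before the first such step, the drift of $(\pi_1,\pi_i)$ is written on track $i$, and the drift of $(\pi_i,\pi_{i'})$ is the entry of track $i'$ minus that of track $i$.

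We can therefore build a B\"uchi automaton $\mathcal N_\psi$ that reads $w\otimes t^2\otimes\dots\otimes t^n$ and accepts iff the view satisfies $\psi$. It skips $\call$ and $\ret$, and runs a deterministic automaton for $A$ on each pair of variables. It feeds the view to the automaton of Proposition~\ref{prop:mu}, followed by $\top^\omega$ if the view ends.

Let $\mathcal E_1$ accept the codes for $\Delta(\pi_1)$. Let $K_i(w)$ be the set of tracks relative to $w$ of the traces of the system, observed with $\Delta(\pi_i)$. Then $(\PD,F)\models_A\varphi$ iff
\[\exists w\in\mathcal L(\mathcal E_1)\ \ Q_2t^2\in K_2(w)\ \cdots\ Q_nt^n\in K_n(w):\quad w\otimes t^2\otimes\dots\otimes t^n\in\mathcal L(\mathcal N_\psi).\]

We remove the quantifiers from the inside out, in the usual way \cite{FRS15}. During an existential block we keep a VPA for the current subformula, and during a universal block we keep one for its negation. Accordingly we start with $\mathcal N_\psi$ or $\mathcal N_{\lnot\psi}$. To remove the quantifier for $t^i$, we intersect with the automaton $\mathcal B_i$ of Lemma~\ref{lem:tracks} and project $t^i$ away. The projection preserves the types of letters, which depend only on $w$. Between blocks we complement. At the end we intersect with $\mathcal E_1$ and test for emptiness. None of these operations changes $w$, so it does not matter how the automata behave when $w$ is not a code.

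The product of $\mathcal N_\psi$, $\mathcal E_1$ and all $\mathcal B_i$, including the alphabets and the cost of Proposition~\ref{prop:label}, has size $(2|\PD|)^{(d+1)\poly(|\varphi|)}$. Each alternation costs one complementation. Proposition~\ref{prop:vpa} now yields:

\begin{theorem}\label{thm:upper}
Let $A$ be a fixed regular discipline contained in $A_d$, or let $A=A_d$ with $d$ part of the input. For formulae of alternation depth at most $k$, model checking under $A$ is decidable in time
\[\exp_k\!\big((2|\PD|)^{(d+1)\,\poly(|\varphi|)}\big).\]
\end{theorem}

Call a discipline \emph{memoryless} if it consists of the words in which all pairs $(e_j,g_j)$ belong to some fixed set. A bounded memoryless discipline is regular, since an automaton can store $e_j$. With Theorem~\ref{thm:undec} we obtain:

\begin{corollary}\label{cor:iff}
Model checking under a memoryless discipline is decidable if and only if the discipline is bounded.
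\end{corollary}

\section{Lower Bounds}\label{sec:lower}

In this section $\Delta(\pi)=\mathit{true}$, so every position is an observation point and the bounds already hold for synchronous formulae. We encode alternating computations as words generated by a PDS, as in \cite{BEM97,BZCV23}. We check the words with the yardsticks of Stockmeyer and of Sistla, Vardi and Wolper \cite{Sto74,SVW87}.

Two further ideas are needed. An inner trace can cut the view short by misaligning itself, so the formula must assign blame for this. Also, two traces with skew $d$ can hold about $d$ bits of memory, which gives a longer initial yardstick.

\subsection{Alternating Computations as Words}

Fix $j\ge1$ and an alternating machine $\mathcal M$ that accepts a $j\EXP$-complete language in space $\exp_{j-1}(p(n))$, for a polynomial $p(n)>n$. Every non-halting configuration is existential or universal and has two successors, given by $\nxt_0$ and $\nxt_1$. Add to $\mathcal M$ a mirror copy of each state, with left and right exchanged. Let $\overline C$ be the reversal of $C$ with its state mirrored. Then $C$ leads to acceptance within its cells iff $\overline C$ does.

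Consider the words derived by
\[T\ \to\ C_{\mathrm{acc}}\ \mid\ C_\exists\,\#_0\,T\ \mid\ C_\exists\,\#_1\,T\ \mid\ C_\forall\,\#_0\,T\,\#\,\overline{C_\forall}\,\#_1\,T .\]
Here $C_{\mathrm{acc}}$, $C_\exists$ and $C_\forall$ range over the accepting, existential and universal configurations of any length, and the two occurrences of $C_\forall$ denote the same word. The letters $\#,\#_0,\#_1$ are \emph{separators}. Let $G_x$ consist of the words $\#w\#^\omega$ where $w$ is derived from $T$ and begins with an initial configuration for $x$.

A fair PDS of size $O(|x|)$ generates $G_x$, with one letter per transition. It pushes $C_\forall$ while emitting it and pops it while emitting $\overline{C_\forall}$.

A word is \emph{$N$-valid} if all its configurations have length $N-1$, and in each factor $C\#_bC'$ the configuration $C'$ is successor $b$ of $C$. By induction on derivations, the first configuration of an $N$-valid word leads to acceptance within its cells. Conversely, by induction on accepting trees, every such configuration of length $N-1$ begins an $N$-valid word derived from $T$. So for $N>\exp_{j-1}(p(|x|))$,
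\begin{equation}\label{eq:valid}
\mathcal M\text{ accepts }x\iff G_x\text{ contains an $N$-valid word.}
\end{equation}

Let $Y_N=0^*10^{N-1}10^\omega$ be the set of sequences with exactly two \emph{marks}, at distance $N$.

\begin{lemma}\label{lem:yard}
For each $k\ge1$ there is an $\omega$-regular condition $\Psi$ with the following property. For all $x$ and all $N_0\ge2$ with $\exp_{k-1}(N_0)>\exp_{j-1}(p(|x|))$, the machine $\mathcal M$ accepts $x$ iff
\begin{equation}\label{eq:prenex}
\exists w\in G_x\ \ \forall z_1\ \exists z_2\cdots z_{k-1}\ \ Q\,y\in Y_{N_0}\cup\{0^\omega\}:\quad\Psi(w,z_1,\dots,z_{k-1},y).
\end{equation}
The $k+1$ quantifiers alternate, and the $z_i$ range over all infinite words on a fixed alphabet.
\end{lemma}

\begin{proof}
Let $\Bad(w,y)$ say that $y$ has exactly two marks $i<i'$ and that one of the following holds:
\begin{enumerate}
\item[(i)] $w_i$ is a separator followed by a cell, and the next separator is not at $i'$;
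\item[(ii)] $w_i$ is a cell, the next separator is some $\#_b$, and $w_{i'}\ne\nxt_b(w_{i-1}w_iw_{i+1})$.
\end{enumerate}
This condition is $\omega$-regular. A word $w\in G_x$ is $N$-valid iff no $y\in Y_N$ satisfies $\Bad(w,y)$.

Let $\Fmt(y,\kappa)$ say that $y$ has exactly two marks, that $\kappa$ reads $\#B_0\#\cdots\#B_t\#$ from the first mark to the second, and that $\kappa$ is $\#$ elsewhere. Here the $B_s$ are nonempty bit strings, $B_0\in0^+$, and $B_t$ is the only one in $1^+$.

Define $\Bad'(\kappa,y')$ like $\Bad$, with bits as cells and with (ii) replaced by the following condition. The letter $\kappa_i$ is a bit of a string $B_s\notin1^+$, and $\kappa_{i'}$ is not the value that this bit has after incrementing $B_s$. The least significant bit comes first, so a bit flips iff all earlier bits of its string are $1$. Both $\Fmt$ and $\Bad'$ are $\omega$-regular.

If $\Fmt(y,\kappa)$ holds and $N\ge2$, then no $y'\in Y_N$ satisfies $\Bad'(\kappa,y')$ iff the $B_s$ enumerate all strings of $N-1$ bits in order. With $N'=N2^{N-1}\ge2^N$, this gives
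\begin{equation}\label{eq:double}
y\in Y_{N'}\iff\exists\kappa\,\big(\Fmt(y,\kappa)\land\lnot\exists y'\in Y_N.\ \Bad'(\kappa,y')\big).
\end{equation}
Put $N_{i+1}=N_i'$, so that $N_{k-1}\ge\exp_{k-1}(N_0)$. By \eqref{eq:valid}, $\mathcal M$ accepts $x$ iff
\[\exists w\in G_x\ \lnot\exists y\in Y_{N_{k-1}}.\ \Bad(w,y).\]
Apply \eqref{eq:double} $k-1$ times, each time merging $y$ and $\kappa$ into one variable $z_i$. The innermost quantifier now ranges over $Y_{N_0}$. Adding $0^\omega$ to its range changes nothing, because $\Bad$ and $\Bad'$ are false for $0^\omega$. The prenex form is \eqref{eq:prenex}.
\end{proof}

\subsection{From Words to Traces}

We realise each quantifier of \eqref{eq:prenex} by a block of trace quantifiers of the same kind. The first block is a single trace of sort \emph{generator}. It shows a word of $G_x$ and announces at each position the type of its next transition. Each $z_i$ is shown by a trace of sort \emph{follower}. At each position a follower shows an arbitrary datum, announces an arbitrary transition type, and performs it with a dummy stack symbol. The last block, the \emph{ruler}, shows $y$. We give three rulers below.

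A block other than the first \emph{errs} at a position if one of its traces has the wrong sort there, or makes a different announcement from the generator. The third ruler will have one more kind of error. Let $\mathit{ok}$ say that no block errs at the current position, and $\mathit{err}_\forall$ that some universal block does. Let $\mathit{gen}$ say that the first trace is a generator. The matrix is
\begin{equation}\label{eq:matrix}
\mathit{gen}\land\big((\Psi\land\mathcal G\,\mathit{ok})\lor(\mathit{ok}\ \mathcal U\ \mathit{err}_\forall)\big).
\end{equation}

\begin{lemma}\label{lem:blame}
Suppose that the following hold for every generator trace.
\begin{enumerate}
\item[(1)] Each later block has a choice of traces that never errs, whatever the other blocks choose.
\item[(2)] If no block errs at positions $0,\dots,i$, then step $i$ is admitted.
\end{enumerate}
Then the formula with matrix \eqref{eq:matrix} holds iff $\Psi$ holds under the same prefix, with the first quantifier restricted to generators and the others to choices that never err.
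\end{lemma}

\begin{proof}
Regard both statements as games between the two kinds of quantifiers. If the first trace is not a generator, the matrix is false. So assume that it is one. The winner of the restricted game plays the unrestricted game as follows. She uses her strategy as long as all earlier choices are free of errors. Otherwise she makes any choice that never errs, using (1).

If nobody errs, the view is infinite by (2), and $\Psi$ decides the game in her favour. If somebody errs, the first position with an error lies in the view by (2), and only her opponent errs there. Then \eqref{eq:matrix} is true iff the opponent is the universal player. In both cases she wins.
\end{proof}

\paragraph{A ruler in the system.}
Let $j=k$ and $N_0=p(|x|)+1$. The ruler is one follower whose control restricts its data to $Y_{N_0}\cup\{0^\omega\}$. This takes $O(N_0)$ states. Traces that have not erred have the same heights as the generator, so they can always copy its next move, and that step is neutral. Hence (1) and (2) hold under every discipline. The formula does not depend on $x$. We obtain $k\EXP$-hardness for a fixed formula.

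\paragraph{A ruler in the formula.}
Let $j=k+1$, $m=p(|x|)+1$ and $N_0=2^m$. The ruler consists of $m+1$ followers. One shows $y$, and the others show one bit each. In $\Psi$, the variable $y$ occurs only in the innermost $\Bad$ or $\Bad'$. We conjoin this condition with the following one. The $m$ bits, read as a number, are zero at the first mark and increase by one modulo $2^m$ at each position, and the second mark is at their first return to zero.

This is an LTL formula of size $O(m^2)$. For $y$ with two marks, suitable bits exist iff $y\in Y_{N_0}$. Conditions (1) and (2) hold as before. We obtain $(k+1)\EXP$-hardness under every discipline. If the formula, instead of the generator, checks the initial configuration, the system does not depend on $x$.

\paragraph{A ruler in the skew.}
Let $s=2^m$, $N_0=2^s$ and $d=s+1$, where $m$ is chosen below. The ruler is a pair of traces $\sigma,\sigma'$ that carry an $s$-bit counter on top of their stacks.

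We slow the generator down. It first announces $\mathit{fill}^s$. After each letter of its word it makes a \emph{pause} and announces $\mathit{right}^s\,\mathit{mid}\,\mathit{left}^s$. It counts to $s$ by a recursion of depth $m$ on top of its stack, announcing $\mathit{wait}$ during the moves of this recursion. This needs a number of states polynomial in $m$ and $|x|$. Followers repeat all announcements, but move their stacks only at the letters. We evaluate $\Psi$ on the positions of the letters only, which is still an $\omega$-regular condition.

Let $H$ be the height of the followers. Just before each letter, $\sigma'$ has the stack $\square^H$, and $\sigma$ has the stack $\square^H\beta$ with $\beta\in\{0,1\}^s$ and the least significant bit on top. The pair acts on the announcements as follows.
\begin{itemize}
\item On $\mathit{fill}$, $\sigma$ pushes $0$. On $\mathit{wait}$, neither moves.
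\item On a letter, $\sigma'$ performs the announced move with $\square$, and $\sigma$ remembers its type.
\item On $\mathit{right}$, $\sigma$ pops a bit and shows a bit, and $\sigma'$ shows a bit and pushes it.
\item On $\mathit{mid}$, $\sigma$ performs the remembered move with $\square$.
\item On $\mathit{left}$, $\sigma'$ pops a bit and shows it, and $\sigma$ shows a bit and pushes it.
\end{itemize}
The pair also errs if the two bits shown at a position differ.

The trace $\sigma$ may show a first mark at any letter. Until then, it shows on $\mathit{right}$ the bits that it pops. In each pause after the mark, it shows the bits of $\beta+1$ instead, keeping the carry in its control. When the counter overflows, it shows the second mark at the next letter and no mark after that. So the pairs that never err show exactly the sequences in $Y_{2^s}\cup\{0^\omega\}$, and (1) holds.

Suppose nobody has erred, and let $H_0$ and $H_1$ be the heights of the followers before and after the latest letter (both $0$ before the first letter). Since $m\le s$, all heights lie between $\min(H_0,H_1)$ and $\max(H_0,H_1)+s$. So any two differ by at most $d$. The same holds for lows, because each step is a single transition. Hence (2) holds under $A_d$.

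The formula does not depend on $x$. For $j=k+1$, take $m=\lceil\log_2(p(|x|)+1)\rceil$, so that $d$ is polynomial in $|x|$. For $j=k+2$, take $m=p(|x|)+1$, so that $d$ has polynomially many bits. In both cases the hypothesis of Lemma~\ref{lem:yard} holds.

\medskip
This gives all the lower bounds for $k\ge1$. Those for $k=0$ are proved in Appendix~\ref{app:zero}. Theorem~\ref{thm:upper} supplies the matching upper bounds, and we conclude:

\begin{theorem}\label{thm:main}
Let $k\ge0$, and let $A$ be a bounded regular discipline, for example well-alignedness. Model checking under $A$ for formulae of alternation depth at most $k$ is $(k+1)\EXP$-complete, and hardness holds for a fixed system. For fixed formulae it is $k\EXP$-complete.
\end{theorem}

\begin{theorem}\label{thm:d}
Let $k\ge0$, and let $d$ be part of the input. Model checking under $A_d$ for formulae of alternation depth at most $k$ is $(k+1)\EXP$-complete if $d$ is given in unary, and $(k+2)\EXP$-complete if $d$ is given in binary. In both cases hardness holds for a fixed formula.
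\end{theorem}

\section{Related Work}

Our starting point is \cite{GMO24}. The logic, profiles, codes, and the use of a finite automaton on the stack to test whether a prefix can be continued all come from there. For $A_0$, the upper bounds of Theorem~\ref{thm:main} are theirs, as is $\EXP$-completeness for $k=0$. Pommellet and Touili \cite{PT18} proved that unrestricted HyperLTL model checking is undecidable for pushdown systems. Theorem~\ref{thm:undec} extends undecidability to every unbounded discipline.

The closest lower bound is that of Bajwa et al.\ \cite{BZCV23} for stack-aware HyperCTL$^*$. It also lets a PDS guess the computation tree of an alternating machine, and our second ruler is close to it in spirit. Their bounds concern the combined problem, and their quantifiers range only over traces with a common stack access pattern. In the logic studied here, quantifiers range over all traces, which is why Lemma~\ref{lem:blame} is needed. Keskin, Meyer and van der Wall \cite{KMW23} also restrict the comparison to traces with the same recursive structure. Cheng and Farzan \cite{CF25} construct single-stack products of recursive programs for hypersafety verification.

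Winter and Zimmermann \cite{WZ26}, and then Kuske, Winter and Zimmermann \cite{KWZ26}, check finite systems against quantified visibly pushdown specifications. The latter paper shows that the problem is decidable when the first quantifier block controls the stack, and undecidable when a later block does. Section~\ref{sec:upper} likewise gives the stack to the outermost trace. Their frontier concerns the stack of the specification, whereas ours concerns the relative movement of the stacks of the system.

Absorbing a bounded difference in a finite buffer is a classical idea, used for instance to resynchronise rational relations of bounded delay \cite{FS93}. Products of pushdown automata with equal stack heights are studied in \cite{NS07}. Silva \cite{Sil26} uses a buffer to intersect pushdown automata under a different hypothesis, a bound on the gap between crossing push--pop pairs.

\section{Conclusion}

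Well-alignedness can be weakened to a bounded difference of stack heights and lows, and no discipline beyond that has a decidable model checking problem. For a fixed bound the weakening does not change the complexity class, which is $(k+1)\EXP$ in general and $k\EXP$ for fixed formulae. We have also determined the exact price of making the bound part of the input.

Two questions remain. We have not classified the bounded disciplines that are not regular. Some effectiveness assumption is needed for them, since membership in $A$ reduces to model checking under $A$. Also, Lemma~\ref{lem:c} uses one quantifier alternation, so the alternation-free fragment may tolerate some unbounded disciplines of type (c).

\begin{thebibliography}{99}\small
\bibitem{AM04} R.~Alur and P.~Madhusudan. Visibly pushdown languages. STOC 2004.
\bibitem{BZCV23} A.~Bajwa, M.~Zhang, R.~Chadha and M.~Viswanathan. Stack-aware hyperproperties. TACAS 2023. arXiv:2301.11521.
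\bibitem{BKP86} H.~Barringer, R.~Kuiper and A.~Pnueli. A really abstract concurrent model and its temporal logic. POPL 1986.
\bibitem{BEM97} A.~Bouajjani, J.~Esparza and O.~Maler. Reachability analysis of pushdown automata: application to model-checking. CONCUR 1997.
\bibitem{Boz07} L.~Bozzelli. Alternating automata and a temporal fixpoint calculus for visibly pushdown languages. CONCUR 2007.
\bibitem{BPS21} L.~Bozzelli, A.~Peron and C.~S\'anchez. Asynchronous extensions of HyperLTL. LICS 2021.
\bibitem{CKS81} A.~Chandra, D.~Kozen and L.~Stockmeyer. Alternation. J.~ACM 28, 1981.
\bibitem{CF25} R.~Cheng and A.~Farzan. Products of recursive programs for hypersafety verification. OOPSLA 2025. arXiv:2504.10800.
\bibitem{CFKMRS14} M.~Clarkson, B.~Finkbeiner, M.~Koleini, K.~Micinski, M.~Rabe and C.~S\'anchez. Temporal logics for hyperproperties. POST 2014.
\bibitem{CS10} M.~Clarkson and F.~Schneider. Hyperproperties. J.~Computer Security 18, 2010.
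\bibitem{Coo71} S.~Cook. Characterizations of pushdown machines in terms of time-bounded computers. J.~ACM 18, 1971.
\bibitem{FRS15} B.~Finkbeiner, M.~Rabe and C.~S\'anchez. Algorithms for model checking HyperLTL and HyperCTL$^*$. CAV 2015.
\bibitem{FS93} C.~Frougny and J.~Sakarovitch. Synchronized rational relations of finite and infinite words. Theoretical Computer Science 108, 1993.
\bibitem{GMO24} J.~O.~Gutsfeld, M.~M\"uller-Olm and C.~Ohrem. Deciding asynchronous hyperproperties for recursive programs. POPL 2024. arXiv:2201.12859.
\bibitem{JL76} N.~Jones and W.~Laaser. Complete problems for deterministic polynomial time. Theoretical Computer Science 3, 1976.
\bibitem{KMW23} E.~Keskin, R.~Meyer and S.~van der Wall. Urgency annotations for alternating choices. arXiv:2305.02967, 2023.
\bibitem{KWZ26} D.~Kuske, S.~Winter and M.~Zimmermann. Logics for context-free hyperproperties: now with more decidability. arXiv:2605.04657, 2026.
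\bibitem{Min67} M.~Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.
\bibitem{NS07} D.~Nowotka and J.~Srba. Height-deterministic pushdown automata. MFCS 2007.
\bibitem{PT18} A.~Pommellet and T.~Touili. Model-checking HyperLTL for pushdown systems. SPIN 2018.
\bibitem{Sil26} J.~M.~Silva. Geometric characterization of context-free intersections via the inner segment dichotomy. arXiv:2602.14722, 2026.
\bibitem{SVW87} A.~P.~Sistla, M.~Vardi and P.~Wolper. The complementation problem for B\"uchi automata with applications to temporal logic. Theoretical Computer Science 49, 1987.
\bibitem{Sto74} L.~Stockmeyer. \emph{The Complexity of Decision Problems in Automata Theory and Logic}. PhD thesis, MIT, 1974.
\bibitem{Var88} M.~Vardi. A temporal fixpoint calculus. POPL 1988.
\bibitem{WZ26} S.~Winter and M.~Zimmermann. Logics for context-free hyperproperties. MFCS 2026.
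\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:codes}}\label{app:codes}

We first make the observation points visible in the control. In a first mode, position $0$ and the positions satisfying $\delta$ are \emph{observed}. On leaving an observed position, the system may switch permanently to a second mode, in which $\delta$ is forbidden and every position is observed. On a path with infinitely many observed positions, these are exactly the observation points. Every original path has such an annotation. Split each observed state into two states, joined by an internal \emph{output} transition that carries its label.

Call a finite path \emph{balanced} if it ends at its initial height, never goes below it, and contains no output transition. The part of a path between two consecutive outputs has profile $(r,c)$ iff it factors as
\[b_0\,\ret\,b_1\cdots\ret\,b_r\,\call\,b_{r+1}\cdots\call\,b_{r+c}\]
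with balanced, possibly empty, paths $b_i$. We compute the pairs of states that are joined by a balanced path, and those joined by one that visits $F$. This takes polynomial time, by saturating under concatenation and under enclosing in a matching call and return.

The automaton $\mathcal E$ reads a label on each output transition, and reads $\call$ and $\ret$ on the pushes and pops of the system. It has an $\varepsilon$-move for each computed pair. It checks that the input consists of infinitely many labels, each followed by a word in $\ret^*\call^*$. It also checks that $F$ is visited infinitely often, counting the visits inside $\varepsilon$-moves. By the factorisation, it accepts exactly the codes. The $\varepsilon$-moves do not touch the stack and are eliminated as for finite automata.

A finite word is a prefix of a code iff $\mathcal E$ can read it and reach a configuration from which an accepting run starts. By Proposition~\ref{prop:live} and reversal, a nondeterministic finite automaton $\mathcal R$ of polynomial size recognises these configurations, reading the stack from the bottom and then the control state. Make $\mathcal R$ total by adding a rejecting sink.

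The automaton $\mathcal E'$ simulates $\mathcal E$ and keeps a state of $\mathcal R$ in its control. On a push, it saves this state with the pushed symbol and guesses a successor. On a pop, it restores the saved state. The states that it can hold after a run of $\mathcal E$ are thus exactly those that $\mathcal R$ can reach on the current stack. It accepts if $\mathcal R$ can read the current control state from there and accept. \qed

\section{Lower Bounds for Alternation Depth Zero}\label{app:zero}

\paragraph{Theorem~\ref{thm:main}.}
With a single trace, every step is admitted. The fixed formula $\exists\pi.\mathcal F[a]_\pi$ expresses reachability in a PDS. This is $\PT$-hard by reduction from emptiness of context-free grammars \cite{JL76}.

For $\EXP$-hardness, take $j=1$ and $N=p(|x|)+1$ in \eqref{eq:valid}. An LTL formula of size polynomial in $N$ says that a word is $N$-valid and begins with the initial configuration for $x$. It uses $\bigcirc^N$ to compare positions at distance $N$. So one existential trace of a fixed generator suffices. This is in essence the reduction of \cite{BEM97}.

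\paragraph{Theorem~\ref{thm:d}.}
By Cook's theorem \cite{Coo71}, for $s(n)\ge\log n$, every language decidable in deterministic time $2^{O(s(n))}$ is accepted by a machine with a read-only input, one pushdown store, and a work tape of $O(s(n))$ cells. Fix such a machine for an $\EXP$-complete or a $2\EXP$-complete language. Its work tape on input $x$ has at most $s$ cells, where $s$ is polynomial or exponential in $|x|$, respectively.

We simulate it with two stacks and a finite control that contains $x$ and the position of the input head. If the pushdown content is $\gamma$, the first stack holds $\gamma$ followed by the tape to the left of the head. The second holds $\square^{|\gamma|}$ followed by the rest of the tape, reversed. Tape moves transfer one cell between the stacks. An operation on the pushdown store is simulated as follows.
\begin{enumerate}
\item Mark the head position and move the whole tape to the second stack.
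\item Perform the operation on the first stack.
\item Move the whole tape to the first stack, and make the same change of height on the second.
\item Move the tape back as far as the mark.
\end{enumerate}
The two heights always differ by at most $s+c$, for a constant $c$.

One component of the system holds the control and the first stack. At each position it announces the next operation on the second stack, including the symbol to be pushed or popped, or it announces acceptance. A second component announces arbitrary operations and performs them. A fixed formula $\exists\pi\exists\pi'$ says that the traces have these two sorts and make the same announcements up to an acceptance in the view.

If the formula holds, the machine accepts. If the machine accepts, the formula holds under $A_{s+c}$. The bound $s+c$ can be written in polynomial time, in unary in the first case and in binary in the second. \qed

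\end{document}
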